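\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{N}
\def\P{\mathfrak{P}}
\def\p{\mathfrak{p}}
\def\O{\mathcal{O}}
\def\f{\mathfrak{f}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof:} }

\begin{document}

\title[The distribution of half-factorial orders]{The distribution of half-factorial orders\\ in algebraic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the seminormal half-factorial orders, and the conductors of all half-factorial orders, in an arbitrary number field of class number at most two. Under the extended Riemann hypothesis, their number is either asymptotic to $cx(\log\log x)^{t-1}/\log x$ or smaller by a power of $x$. We describe $t$ for every field and show that it equals the unit rank for a large class of fields. We also give a necessary condition for a field to contain infinitely many half-factorial orders, which is sufficient under Schinzel's Hypothesis~H.
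\end{abstract}

\maketitle

\section{Introduction}

\noindent An atomic domain is called half-factorial if any two factorizations of an element into irreducibles have the same number of factors. By a theorem of Carlitz \cite{Ca60} from 1960, the principal order $\O_K$ of a number field $K$ has this property precisely when $|\Pic(\O_K)|\le 2$. Criteria for non-principal orders were found by Halter-Koch \cite{HK83} in the quadratic case, by Geroldinger, Kainrath and Reinhart \cite{GKR15} in the seminormal case, and finally by Rago \cite{Ra} in general.

These criteria involve the position of the units modulo the conductor, and so they do not reveal how many orders of a given field are half-factorial. Coykendall \cite{Co01} conjectured that there are infinitely many half-factorial real quadratic orders, and even that $\Q(\sqrt2)$ contains infinitely many. Pollack \cite{Po24} proved the first statement, and derived the second from the Riemann hypothesis for Dedekind zeta functions (ERH). We are not aware of corresponding results in higher degree.

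In this paper we treat the counting problem for all number fields. The answer depends on the following invariant. Let $K\subseteq\overline\Q$, let $G=\Gal(\overline\Q/\Q)$ and $H=\Gal(\overline\Q/K)$, and let $\chi:G\to\widehat\Z^\times$ be the cyclotomic character. For a prime $q$ put $\Phi_q(T)=1+T+\dots+T^{q-1}$ and
\[
X_q=\{\sigma\in G\mid \sigma^q\in H,\text{ and }\sigma(u)/u\text{ has infinite order for some }u\in\O_K^\times\}.
\]
If $\sigma^q\in H$ and the prime $\ell$ divides $\Phi_q(\chi(\sigma))$, then $\sigma^q$ fixes the group $\mu_\ell$ of $\ell$-th roots of unity, and we obtain a character
\[
\kappa_{\sigma,\ell}:\O_K^\times\longrightarrow\mu_\ell,\qquad u\mapsto\sigma^q(u^{1/\ell})/u^{1/\ell}.
\]
We call a tuple $(\sigma_1,\dots,\sigma_s)\in X_q^s$ \textit{admissible} if, for every prime $\ell$, the characters $\kappa_{\sigma_i,\ell}$ with $\ell\mid\Phi_q(\chi(\sigma_i))$ are linearly independent over $\F_\ell$. Let $t(K)\ge0$ be the greatest length of an admissible tuple in $X_2$. It can be read off from a finite Galois group (see Lemma 3.2).

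\head{Theorem 1.1.} {\itshape Let $K$ be a number field of degree $n\ge2$ and unit rank $r$ with $|\Pic(\O_K)|\le2$, and put $t=t(K)$. Let $A(x)$ be one of the following:
\begin{itemize}
\item[(a)] the number of seminormal half-factorial orders of index at most $x$ in $\O_K$;
\item[(b)] the number of ideals of norm at most $x^2$ which are the conductor of a half-factorial order in $K$;
\item[(c)] if $n\le3$, the number of all half-factorial orders of index at most $x$ in $\O_K$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(i)] If $t\ge1$ and ERH holds, there is a constant $c>0$ such that
\[
A(x)\sim c\,\frac{x(\log\log x)^{t-1}}{\log x}\qquad(x\to\infty).
\]
\item[(ii)] If $t=0$, then $A(x)\ll_\theta x^{\theta}$ for every $\theta>1/2$, $\theta>2/3$, $\theta>7/8$ in the cases (a), (b), (c) respectively.
\item[(iii)] If the normal closure of $K$ has Galois group $S_n$ with $n\ge4$ or $A_n$ with $n\ge5$, then
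\[
t=\dim_{\F_2}\O_K^\times/(\O_K^\times\cap\Q^\times K^{\times2}).
\]
For these fields we have $t=r$ whenever $n$ is odd or the discriminant is squarefree.
\end{itemize}}

\medskip
If $t=0$, there may still be infinitely many half-factorial orders. Our second result addresses this question.

\head{Theorem 1.2.} {\itshape If a number field $K$ contains infinitely many half-factorial orders, then $|\Pic(\O_K)|\le2$ and, for some prime $q$, the set $X_q$ contains an admissible element. The converse holds under ERH if $q=2$, and under Schinzel's Hypothesis H for every $q$.}

\medskip
As an application we settle the non-Galois cubic fields under ERH (Corollary 4.4). For instance, $\Q(\sqrt[3]3)$ contains infinitely many half-factorial orders, whereas $\Q(\sqrt[3]2)$ contains exactly one.

ERH enters only through Lemma 4.1. Proofs of it have been announced very recently (see \cite{ERH}), and granting them, Theorem 1.1 is unconditional. We have not verified these proofs and therefore keep the hypothesis visible.

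Our starting point is the characterization in \cite{Ra}. For a single prime in the conductor we follow Hooley's work on Artin's conjecture \cite{Ho67}, in the form adapted to inert primes of quadratic fields by Roskam \cite{Ro00,Ro02} and Chen \cite{Ch02}. Related results in higher degree are due to Kitaoka \cite{Ki01} and Kimmel \cite{Ki24}, and such methods were applied to half-factoriality in \cite{Po24}. The principle that one suitable automorphism forces a positive density goes back to Lenstra \cite{Le77}. The additional points here are the interaction of several primes of the conductor, the summation over its remaining part, and the determination of $t(K)$.

Section 2 puts the characterization of half-factorial orders into a form suited to counting. In Section 3 we study admissible tuples and compute $t(K)$. Section 4 contains the proofs of the theorems, two corollaries and some examples.

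\section{Preliminaries}

Throughout, $K$ is a number field of degree $n\ge2$ with discriminant $d_K$, and $E=\O_K^\times$ has rank $r$. The letters $p,q,\ell$ denote rational primes, and $p$, $p_i$ are the primes below the maximal ideals $\P$, $\P_i$ of $\O_K$. Implied constants may depend on $K$.

For an order $\O$ in $K$ with conductor $\f$ we set
\[
U(\O)=(\O_K/\f)^\times/(\O/\f)^\times.
\]
As in \cite{Mo25}, we call $\O$ \textit{associated} if $\O\cdot E=\O_K$. By \cite[Lemmas 4.1 and 4.2]{Ra}, this holds if and only if $\p\O_K$ is prime for every maximal ideal $\p$ of $\O$ and the natural map $E\to U(\O)$ is surjective.

\head{Lemma 2.1.} {\itshape Let $\O$ be associated and let $\P$ divide its conductor. Then $k=\O/(\P\cap\O)$ is a proper subfield of $\O_K/\P$, and $E$ maps onto $(\O_K/\P)^\times/k^\times$.}

\pf Put $\p=\P\cap\O$. If $k=\O_K/\P$, then $\O_K=\O+\p\O_K$. Nakayama's Lemma gives $\O_\p=(\O_K)_\p$, which is impossible because $\p$ contains the conductor. The group in the second statement is a quotient of $U(\O)$. \qed

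\head{Proposition 2.2 (\cite[Theorem 1.1]{Ra}).} {\itshape An order $\O$ with conductor $\P_1^{k_1}\cdots\P_s^{k_s}$ is half-factorial if and only if
\begin{itemize}
\item[(i)] $|\Pic(\O_K)|\le2$,
\item[(ii)] $\O$ is associated, and
\item[(iii)] for each $i$ we have $k_i\le4$, and the atoms of $\O_{\P_i\cap\O}$ have $\P_i$-adic value $1$ or $2$; for principal $\P_i$ we have $k_i\le2$, and all these values are $1$.
\end{itemize}}

\medskip
By a \textit{block} at $\P$ we mean an order $C$ with conductor $\P^k$, $k\ge1$, which satisfies $(\P\cap C)\O_K=\P$ and condition (iii). There are only finitely many blocks at each $\P$, since they all contain $\P^4$. The blocks with conductor $\P$ are the preimages of the proper subfields of $\O_K/\P$. If $\P$ has residue degree two, the only one is $\Z+\P$, which has index $p$.

\head{Lemma 2.3.} {\itshape Suppose that $|\Pic(\O_K)|\le2$. Taking intersections gives a bijection from the finite sets $\{C_1,\dots,C_s\}$ of blocks at distinct prime ideals, for which
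\[
E\longrightarrow U(C_1)\times\dots\times U(C_s)
\]
is surjective, to the half-factorial orders in $K$. The index and the conductor are multiplicative, and the intersection is seminormal if and only if every $C_i$ has prime conductor.}

\pf Only one prime of $\O_K$ lies over each maximal ideal of an associated order $\O$. Hence $\O$ is the intersection of its irreducible components $\O+\P_i^{k_i}$ \cite[Section 2]{Ra}. Conversely, orders whose conductors are powers of distinct primes are the irreducible components of their intersection. By the Chinese Remainder Theorem, the index, the conductor and the group $U$ are multiplicative. The local conditions are the same for an order and for its components \cite[Lemma 3.1]{Ra}, so Proposition 2.2 gives the bijection. Finally, an order is seminormal if and only if its conductor is squarefree \cite[Proposition 4.5]{Ra}. \qed

\medskip
We will often use that a homomorphism to a finite abelian group $U$ is surjective if and only if it is surjective modulo $U^\ell$ for every prime $\ell$.

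\section{Admissible Tuples}

The results of this section are unconditional and hold for any class number. Let $L$ be the normal closure of $K$. Let $L_\ell$ be generated over $L$ by all $\ell$-th roots of all units of $L$, and let $M_z$ be the compositum of the $L_\ell$ with $\ell\le z$. These are finite Galois extensions of $\Q$, and $L_\ell$ is unramified outside $\ell d_K$. Membership of $\sigma$ in $X_q$ depends only on $\sigma|_L$, and the condition at $\ell$ in the definition of admissibility depends only on the restrictions to $L_\ell$. Both are unchanged when each $\sigma_i$ is conjugated by an element of $H$.

We call $p$ \textit{large} if $p\nmid d_K$ and $p$ exceeds both $n$ and the number of roots of unity in $L$. For $\P$ above a large prime, we choose a prime $\overline\P$ of $\overline\Q$ above $\P$ and a Frobenius element $\varphi_\P\in G$ at $\overline\P$. After changing it by an element of inertia, we may assume that $\chi(\varphi_\P)\equiv1\bmod p$. Note that $\varphi_\P^j\in H$ if and only if the residue degree of $\P$ divides $j$.

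\head{Lemma 3.1.} {\itshape Let $\P$ lie above a large prime, and let $k$ be a subfield with $p^g$ elements over which $\O_K/\P$ has prime degree $q$. Put $U=(\O_K/\P)^\times/k^\times$ and $\sigma=\varphi_\P^g$.
\begin{itemize}
\item[(i)] A prime $\ell$ divides $|U|$ if and only if it divides $\Phi_q(\chi(\sigma))$. In this case $\kappa_{\sigma,\ell}$ is the natural map $E\to U/U^\ell$ followed by an isomorphism onto $\mu_\ell$.
\item[(ii)] If $E\to U$ is surjective, then $\sigma$ lies in $X_q$ and is admissible.
\end{itemize}}

\pf Put $Q=p^g$. The group $U$ is cyclic of order $\Phi_q(Q)$. For $\ell\ne p$ we have $\chi(\sigma)\equiv Q\bmod\ell$, and $p$ divides neither $\Phi_q(Q)$ nor $\Phi_q(1)=q$. Now (i) follows from the congruence $\kappa_{\sigma,\ell}(u)\equiv u^{(Q^q-1)/\ell}\bmod\overline\P$.

The map $a\mapsto a^{Q-1}$ is injective on $U$ and sends the class of $u\in E$ to the residue of $\sigma(u)/u$. If $E\to U$ is surjective, then $\sigma(u)/u$ takes more than $p$ values in $L$, and these cannot all be roots of unity. Thus $\sigma\in X_q$, and $\sigma$ is admissible by (i). \qed

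\medskip
For $v\in L^\times$ and $a\in G$ fixing $L(\mu_\ell)$, put $\langle a,v\rangle_\ell=a(v^{1/\ell})/v^{1/\ell}$. Let $\sigma\in X_2$ with $\chi(\sigma)\equiv-1\bmod\ell$. From $(a\sigma)^2=a\cdot\sigma a\sigma^{-1}\cdot\sigma^2$ we obtain
\begin{equation}\label{shift}
\kappa_{a\sigma,\ell}(u)=\kappa_{\sigma,\ell}(u)\,\langle a,u/\sigma(u)\rangle_\ell\qquad(u\in E).
\end{equation}
The character $\kappa_{\sigma,2}$ is defined for every $\sigma\in X_2$. As $\sqrt u\cdot\sigma(\sqrt u)$ is a square root of $u\sigma(u)$, we have
\begin{equation}\label{two}
\kappa_{\sigma,2}(u)=\sigma\big(\sqrt{u\sigma(u)}\big)\big/\sqrt{u\sigma(u)}.
\end{equation}
Since $\sigma^2$ fixes $K$ and the square roots of all rational numbers, $\kappa_{\sigma,2}$ is trivial on $E\cap\Q^\times K^{\times2}$. Consequently
\[
t(K)\le e(K):=\dim_{\F_2}E/(E\cap\Q^\times K^{\times2})\le r+1.
\]
We write $\vol$ for the Haar probability measure on $G$ and on its powers.

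\head{Lemma 3.2.} {\itshape There is an integer $z$, depending only on $K$, with the following property. If some tuple in $X_2^s$ satisfies the admissibility conditions at all $\ell\le z$, then the admissible tuples in $X_2^s$ form a set of positive measure.}

\pf The condition at $2$ gives $s\le r+1$. For each of the finitely many restrictions $\sigma|_L$ with $\sigma\in X_2$, fix a unit $u/\sigma(u)$ of infinite order. Choose $z>(r+1)^2+1$ such that no $\ell>z$ divides $d_K$ and none of these units is an $\ell$-th power in $L$ for any $\ell>z$. They are then not $\ell$-th powers in $L(\mu_\ell)$ either.

We claim that $L_\ell\cap M_z=L$ for $\ell>z$. The normal subgroup $\Gal(L_\ell/L_\ell\cap M_z)$ of $\Gal(L_\ell/L)$ contains the inertia groups above $\ell$, so it maps onto $\Gal(L(\mu_\ell)/L)=\F_\ell^\times$. An element above $-1$ acts by inversion on the abelian $\ell$-group $\Gal(L_\ell/L(\mu_\ell))$. Taking commutators, we see that our subgroup contains this $\ell$-group as well, which proves the claim.

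Now choose $(\sigma_1,\dots,\sigma_s)$ at random among the tuples that agree with the given one on $M_z$. For $\ell>z$, each $\sigma_i|_{L_\ell}$ is uniformly distributed among the extensions of $\sigma_i|_L$. Hence $\chi(\sigma_i)\equiv-1\bmod\ell$ with probability $1/(\ell-1)$. In that event, \eqref{shift} shows that $\kappa_{\sigma_i,\ell}$ is trivial with probability at most $1/\ell$. The condition at $\ell$ can only fail if one of the characters is trivial or if at least two of them are defined. So the tuple fails to be admissible with probability at most
\[
\sum_{\ell>z}\frac{s^2}{(\ell-1)^2}\le\frac{s^2}{z-1}<1.
\]
This proves the lemma. \qed

\medskip
We now compute $t(K)$. We write $\alpha_1=\alpha,\alpha_2,\dots,\alpha_n$ for the images of $\alpha\in K$ under the embeddings of $K$, and let $G$ act on the indices by $g(\alpha_i)=\alpha_{g(i)}$. Suppose that $n\ge3$ and that $K$ has no subfields other than $\Q$ and $K$. Then every positive power of a unit of infinite order generates $K$. Thus $X_2$ consists of all $\sigma$ that interchange $1$ with another index.

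\head{Proposition 3.3.} {\itshape Let $n\ge4$, and suppose that the commutator subgroup of $\Gal(L/\Q)$ is transitive on ordered pairs of distinct indices and on sets of three indices. Then $t(K)=e(K)$. If no ideal $p\O_K$ is a square, then $t(K)=r$.}

\pf By double transitivity, the remark above applies, and $\pm1$ are the only roots of unity in $K$. Put $G'=\Gal(\overline\Q/\Q^{\rm ab})=\ker\chi$. Its image in $\Gal(L/\Q)$ is the commutator subgroup. For tuples in $X_2\cap G'$ there is no condition at odd primes, because $\Phi_2(1)=2$. To prove $t(K)=e(K)$, it therefore suffices to show that a unit $u$ with $\kappa_{\sigma,2}(u)=1$ for all $\sigma\in X_2\cap G'$ lies in $\Q^\times K^{\times2}$.

The stabilizer of $\{1,2\}$ in $G'$ is generated by the elements that interchange $1$ and $2$. By \eqref{two}, it fixes $\sqrt{u_1u_2}$. Hence there are exactly two families $(y_{ij})_{i\ne j}$ with
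\[
y_{ij}=y_{ji},\qquad y_{ij}^2=u_iu_j,\qquad g(y_{ij})=y_{g(i)g(j)}\quad(g\in G'),
\]
and they are negatives of each other. As in the theory of two-graphs, consider the signs $y_{ij}y_{jk}y_{ki}/(u_iu_ju_k)$ attached to sets of three indices. By transitivity they are all equal, and they change when the family is negated. So there is a unique family for which they are all $+1$. Since $G'$ is normal in $G$, uniqueness shows that this family satisfies $g(y_{ij})=y_{g(i)g(j)}$ for all $g\in G$.

Put $y_{ii}=u_i$. The normalization gives $y_{1i}y_{1j}=uy_{ij}$ for all $i,j$. For $\alpha\in K$ we have
\[
\beta=\sum_jy_{1j}\alpha_j\in K,\qquad d=\sum_{i,j}y_{ij}\alpha_i\alpha_j\in\Q,\qquad\beta^2=ud.
\]
The embeddings are linearly independent, so we can choose $\alpha$ with $\beta\ne0$. Thus $u\in\Q^\times K^{\times2}$.

Finally, if a unit equals $d\beta^2$ with a squarefree integer $d$, then $p\O_K$ is a square for every $p\mid d$. If there is no such prime, then $E\cap\Q^\times K^{\times2}=\pm E^2$ and $e(K)=r$. \qed

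\medskip
In degree three the commutator subgroup is too small for this argument, and an obstruction at $\ell=3$ appears. Recall that a cubic field is pure if and only if $\Q(\sqrt{d_K})=\Q(\sqrt{-3})$.

\head{Proposition 3.4.} {\itshape Let $K$ be a non-Galois cubic field. If $K$ is pure and $E\subseteq\Q^\times K^{\times3}$, then $\O_K$ is the only associated order in $K$. In all other cases, $t(K)=r$.}

\pf Suppose first that $K$ is pure and $E\subseteq\Q^\times K^{\times3}$. By Lemma 2.1, a non-principal associated order yields a prime $\P$ of residue degree $2$ or $3$ such that $E$ maps onto $U=(\O_K/\P)^\times/\F_p^\times$. In particular, $p$ is unramified. If the degree is $2$, then $p$ is inert in $\Q(\sqrt{-3})$, and so $3$ divides $|U|=p+1$. Every unit has the form $d\beta^3$, where $d\in\Q$ and $\beta\in K$ can be taken prime to $\P$. Hence $E$ maps into $U^3$. If the degree is $3$, then $p\equiv1\bmod3$, and the norm induces a surjection $U\to\F_p^\times/\F_p^{\times3}$ which kills $E$. Both cases are contradictory.

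We turn to the other cases. Write $E=\{\pm1\}\times E^+$, where $E^+\cong\Z^r$ consists of the units of norm $1$. Clearly $t(K)\le e(K)\le r$. Since $L\cap\Q^{\rm ab}=\Q(\sqrt{d_K})$, we can choose $\sigma$ acting as the transposition $(1\,2)$, with $\chi(\sigma)$ any prescribed element that acts nontrivially on $\sqrt{d_K}$. We let $\chi(\sigma)$ have a single nontrivial component, at a prime $\ell_0$ ramified in $\Q(\sqrt{d_K})$. If $K$ is not pure, we take $\ell_0\ne3$. If $\ell_0\ge5$, we take as this component a non-residue which is not congruent to $-1$.

Let $a$ fix $L\Q^{\rm ab}=K\Q^{\rm ab}$. For $u\in E^+$, formula \eqref{shift} gives
\[
\kappa_{a\sigma,2}(u)=\kappa_{\sigma,2}(u)\langle a,u_3\rangle_2.
\]
If $u_3$ is a square in $L\Q^{\rm ab}$, then so is $u$. As $K\cap\Q^{\rm ab}=\Q$, we get $u=d\beta^2$ with $d\in\Q$ and $\beta\in K$, and taking norms shows that $d$ is a square. By Kummer theory, every character $E^+\to\mu_2$ therefore arises as some $\kappa_{a\sigma,2}$. If $K$ is not pure, there are no conditions at odd primes, and $t(K)=r$.

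Now let $K$ be pure, let $\varepsilon$ generate $E^+$, and suppose that $\varepsilon\notin\Q^\times K^{\times3}$. By the above, we may assume that $\kappa_{\sigma,2}(\varepsilon)\ne1$ and $\chi(\sigma)\equiv1\bmod\ell$ for all $\ell\ge5$. We claim that $\varepsilon_1/\varepsilon_2$ is not a cube in $L$. Otherwise, take a cube root $c_{12}\in L$ and put $c_{g(1)g(2)}=g(c_{12})$ for $g\in S_3$, and $c_{ii}=1$. The elements $c_{12}c_{21}$ and $c_{12}c_{13}/\varepsilon_1$ are cube roots of unity, each fixed by a transposition, so they equal $1$. Thus $c_{23}=\varepsilon_2c_{12}$ and
\[
c_{12}c_{23}=\varepsilon_2c_{12}^2=\varepsilon_1/c_{12}=c_{13}.
\]
It follows that $c_{ij}c_{jk}=c_{ik}$ for all indices. Choose $\alpha\in K$ such that $\beta=\sum_jc_{1j}\alpha_j\in K$ is nonzero. Then $\beta_1=c_{1i}\beta_i$ for all $i$, so $\varepsilon/\beta^3$ is rational. This contradiction proves the claim.

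Hence a pro-$3$ Sylow subgroup of $\Gal(\overline\Q/L)$ contains an element $a$ with $\langle a,\varepsilon_1/\varepsilon_2\rangle_3\ne1$. It fixes $L_2$, and $\chi(a)$ has odd order modulo every $\ell$. By \eqref{shift}, one of $\sigma$ and $a\sigma$ is admissible, and so $t(K)=1=r$. \qed

\section{Proof of the Main Theorems}

Let $\mathcal P$ be the set of prime ideals $\P$ of residue degree two which lie above a large prime and satisfy $\varphi_\P\in X_2$. We call $\P\in\mathcal P$ \textit{deficient at $\ell$} if $E$ does not map onto $U(\Z+\P)/U(\Z+\P)^\ell$. This means that $\ell\mid p+1$ and that every unit is an $\ell$-th power modulo $\P$.

\head{Lemma 4.1.} {\itshape Assume ERH and let $z$ be sufficiently large. The number of $\P\in\mathcal P$ with $p\le x$ that are deficient at some $\ell>z$ is}
\[
\ll\frac{x}{z\log x}+\frac{x\log\log x}{\log^2x}.
\]

\pf We may fix $\sigma=\varphi_\P|_L$. Let $F$ be its fixed field, and choose $u\in E$ such that $v=\sigma(u)/u$ has infinite order. Then $\sigma(v)=v^{-1}$, so the field
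\[
F_\ell=F(\eta+\eta^{-1}\mid\eta^\ell=v)\subseteq L_\ell
\]
is Galois over $F$. For large $\ell$, the field $L(\mu_\ell,v^{1/\ell})$ has degree $\ell(\ell-1)$ over $L$ and degree at most $4$ over $LF_\ell$. Thus $[F_\ell:F]\asymp\ell^2$.

Let $\P$ be deficient at $\ell$ and let $\eta^\ell=v$. Then $\eta\varphi_\P(\eta)\in\mu_\ell$, and
\begin{equation}\label{order}
\eta\varphi_\P(\eta)\equiv v^{(p+1)/\ell}\equiv u^{(p^2-1)/\ell}\equiv1\bmod\overline\P.
\end{equation}
Hence $\varphi_\P(\eta)=\eta^{-1}$. So the prime $\overline\P\cap F$, which has norm $p$, splits completely in $F_\ell$. Since $F_\ell$ is unramified outside $\ell d_K$, the Chebotarev density theorem under ERH \cite[Th\'eor\`eme 4 and Proposition 6]{Se81} shows that the number of completely split primes of $F$ of norm at most $x$ is
\[
\operatorname{Li}(x)/[F_\ell:F]+O(\sqrt x\log(\ell x)).
\]
The primes $\ell$ with $z<\ell\le\sqrt x/\log^2x$ therefore contribute $O(x/(z\log x)+x/\log^2x)$.

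For $\sqrt x/\log^2x<\ell\le\sqrt x\log x$ we only use $p\equiv-1\bmod\ell$. By the Brun--Titchmarsh inequality and Mertens' theorem, this range contributes $O(x\log\log x/\log^2x)$.

If $\ell>\sqrt x\log x$, then by \eqref{order} the prime $p$ divides the nonzero integer $\prod_{j\le J}\Nm_{L/\Q}(v^j-1)$, where $J=2\sqrt x/\log x$. This integer has $O(J^2)=O(x/\log^2x)$ prime divisors. \qed

\medskip
Suppose that $t=t(K)\ge1$, and put $W(x)=x(\log\log x)^{t-1}/\log x$. Let $\mathcal B$ be a finite set of orders with a common conductor. Let $R_{\mathcal B,s}(x)$ be the number of $s$-element sets $\{\P_1,\dots,\P_s\}\subseteq\mathcal P$, prime to this conductor, such that $p_1\cdots p_s\le x$ and
\[
E\longrightarrow U(B)\times U(\Z+\P_1)\times\dots\times U(\Z+\P_s)
\]
is surjective for some $B\in\mathcal B$. Let $\Omega(\mathcal B)$ be the set of $(\sigma_1,\dots,\sigma_t)\in X_2^t$ for which there is $B\in\mathcal B$ such that, for every $\ell$, the map
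\[
E\longrightarrow U(B)/U(B)^\ell\times\prod_{i:\ \ell\mid\chi(\sigma_i)+1}\mu_\ell
\]
given by reduction and by the $\kappa_{\sigma_i,\ell}$ is surjective.

\head{Proposition 4.2.} {\itshape We have $R_{\mathcal B,t}(x)\ll W(x)$, and $R_{\mathcal B,s}(x)=o(W(x))$ for $s<t$, uniformly in $\mathcal B$. Under ERH, we have for fixed $\mathcal B$}
\[
\lim_{x\to\infty}\frac{R_{\mathcal B,t}(x)}{W(x)}=\delta(\mathcal B):=\frac{(n/2)^t}{(t-1)!}\vol\Omega(\mathcal B).
\]

\pf The upper bounds follow from Landau's theorem on integers with a given number of prime factors. For the limit, fix a large $z$ which exceeds the norm of the conductor and all the $|U(B)|$.

\medskip\noindent\textbf{Step 1:} Reduction to regular tuples.

Call $(\P_1,\dots,\P_t)\in\mathcal P^t$ \textit{regular} if the $p_i$ are distinct and greater than $z$, and
\[
m:=p_2\cdots p_t\le x^{1/3}<p_1\le x/m.
\]
Consider any $t$-element set with $p_1\cdots p_t\le x$, numbered so that $p_1\ge\dots\ge p_t$. If $m>x^{1/3}$, then $p_1\ge p_2>x^{1/(3t)}$. There are then $O(x/(m\log x))$ choices for $\P_1$, and the sum of $1/p_2$ over its range is bounded. So there are $o(W(x))$ such sets. There are $O(x^{2/3})$ sets with $m,p_1\le x^{1/3}$. Among the remaining ones, those for which $p_2,\dots,p_t$ include a repetition or a prime $\le z$ number $O_z(W(x)/\log\log x)$. Apart from $o(W(x))$ exceptions, each set thus comes from exactly $(t-1)!$ regular tuples.

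\medskip\noindent\textbf{Step 2:} The conditions at $\ell\le z$.

Define $\Omega_z$ like $\Omega(\mathcal B)$, but using only the primes $\ell\le z$. It is a finite disjoint union of sets $Y_1\times\dots\times Y_t$, where each $Y_i\subseteq X_2$ is the preimage of an orbit of $H$ acting by conjugation on $\Gal(M_z/\Q)$. Let $Y$ be such a preimage, and let $g$ be a Frobenius element at a large prime $p>z$. The primes of degree two above $p$ correspond to the $2$-cycles of $g$ on $G/H$. The number of those with $\varphi_\P\in Y$ is therefore
\[
\tfrac12\,|\{\tau H\in G/H\mid\tau^{-1}g\tau\in Y\}|.
\]
Its mean over $g\in G$ is $a(Y)=(n/2)\vol Y$. By the Chebotarev density theorem and partial summation,
\[
\sum_{p\le x,\ \varphi_\P\in Y}1\sim a(Y)\frac{x}{\log x},\qquad
\sum_{p\le x,\ \varphi_\P\in Y}\frac1p\sim a(Y)\log\log x,
\]
where the sums run over $\P\in\mathcal P$. Summing first over $\P_1$, we find that the number of regular tuples with $\varphi_{\P_i}\in Y_i$ for all $i$ is asymptotic to
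\begin{equation}\label{landau}
a(Y_1)\sum_{\P_2,\dots,\P_t}\frac{x}{m\log(x/m)}\sim a(Y_1)\cdots a(Y_t)\,W(x).
\end{equation}
Here $\log(x/m)$ may be replaced by $\log x$, since $\sum_{p\le x}(\log p)/p\ll\log x$. Thus there are $((n/2)^t\vol\Omega_z+o(1))W(x)$ regular tuples with $(\varphi_{\P_i})_i\in\Omega_z$. By Lemma 3.1, they include all regular tuples whose underlying set is counted by $R_{\mathcal B,t}(x)$.

\medskip\noindent\textbf{Step 3:} The conditions at $\ell>z$.

If a tuple from Step 2 is not counted, then surjectivity fails modulo $\ell$-th powers for some $\ell>z$. As $\ell\nmid|U(B)|$, either some $\P_i$ is deficient at $\ell$, or $\ell$ divides $p_i+1$ and $p_j+1$ for some $i<j$. By Lemma 4.1 and the calculation in \eqref{landau}, the first alternative occurs for at most $(O(1/z)+o(1))W(x)$ regular tuples.

In the second alternative we have $j\ge2$, and so $\ell\le x^{1/3}+1$. In this range the Brun--Titchmarsh inequality gives, uniformly,
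\[
\sum_{\substack{p\le x/m\\ p\equiv-1\bmod\ell}}1\ll\frac{x}{\ell m\log x},\qquad
\sum_{\substack{p\le x\\ p\equiv-1\bmod\ell}}\frac1p\ll\frac{\log\log x}{\ell}.
\]
Each of the two congruences thus saves a factor $\ell$, and the second alternative occurs for $O(W(x)\sum_{\ell>z}\ell^{-2})=O(W(x)/z)$ regular tuples. Altogether,
\[
\frac{R_{\mathcal B,t}(x)}{W(x)}=\frac{(n/2)^t}{(t-1)!}\vol\Omega_z+O(1/z)+o(1).
\]
Since $\mathcal B$ is finite, the sets $\Omega_z$ decrease to $\Omega(\mathcal B)$. We let $x\to\infty$ and then $z\to\infty$. \qed

\medskip\noindent\textit{Proof of Theorem 1.1:} Statement (iii) follows from Proposition 3.3. Indeed, the commutator subgroup is $A_n$, and if $p\O_K$ is a square, then $n$ is even and $p^{n/2}\mid d_K$.

Let $\O$ be half-factorial. By Lemmas 2.1, 2.3 and 3.1, the primes of degree two above large primes which divide its conductor lie in $\mathcal P$, and their Frobenius elements form an admissible tuple. So there are at most $t$ of them. Call a half-factorial order a \textit{core} if none of its blocks has the form $\Z+\P$ with $\P\in\mathcal P$. Then $\O$ can be written uniquely as
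\[
\O=B\cap(\Z+\P_1)\cap\dots\cap(\Z+\P_s),\qquad s\le t,
\]
with a core $B$ and distinct $\P_i\in\mathcal P$ not dividing the conductor of $B$.

In the cases (a) and (c), let $\mathcal B$ run through the singletons $\{B\}$ of seminormal cores and of all cores respectively, and put $\|\mathcal B\|=(\O_K:B)$. In case (b), let $\mathfrak b$ run through the conductors of cores, let $\mathcal B$ be the set of all cores with conductor $\mathfrak b$, and put $\|\mathcal B\|=\Nm(\mathfrak b)^{1/2}$. Note that the conductor of $\O$ determines $\mathfrak b$ and the $\P_i$, since the latter are exactly the primes of $\mathcal P$ which occur in it with exponent one. In all cases, Lemma 2.3 gives
\begin{equation}\label{sum}
A(x)=\sum_{\|\mathcal B\|\le x}\ \sum_{s=0}^tR_{\mathcal B,s}(x/\|\mathcal B\|),
\end{equation}
where the term with $s=0$ is $1$. We claim that $\sum\|\mathcal B\|^{-\theta}$ converges for $\theta$ as in (ii). This sum is bounded by an Euler product, all of whose factors are finite, so only large $p$ need to be considered.

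\medskip\noindent\textbf{Case (a).} Above $p$ there are $O(1)$ blocks with prime conductor. Those which occur in cores belong to primes of degree at least three and have index at least $p^2$. So the product converges for $\theta>1/2$.

\medskip\noindent\textbf{Case (b).} A prime power $\P^k$ exactly dividing $\mathfrak b$ has $k\le4$. Either $\P$ has degree at least three, or it has degree two and $k\ge2$. Thus $\Nm(\P^k)\ge p^3$, and the product converges for $\theta>2/3$.

\medskip\noindent\textbf{Case (c).} If $\P$ has degree two, then $\O_K/(\Z+\P^4)$ is cyclic of order $p^4$. So the blocks at $\P$ which occur in cores are among the orders $\Z+\P^k$ with $2\le k\le4$, of index $p^k$. If $\P$ has degree three, these blocks lie between $\Z+p^4\O_K$ and $\Z+p\O_K$. Counting sublattices of $(\Z+p\O_K)/\Z\cong\Z^2$, we see that at most $2p^{j-2}$ of them have index $p^j$ in $\O_K$, where $2\le j\le8$. So the product converges for $\theta>7/8$.

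\medskip
This proves the claim. If $t=0$, then \eqref{sum} yields $A(x)\le x^\theta\sum\|\mathcal B\|^{-\theta}$, which is (ii).

Let $t\ge1$ and fix such a $\theta<1$. Since $R_{\mathcal B,s}(y)\ll y$ for $y\ge1$, the terms of \eqref{sum} with $\|\mathcal B\|>\sqrt x$ contribute $O(x^{1-(1-\theta)/2})$. For every other $\mathcal B$, the inner sum is $O(W(x)/\|\mathcal B\|)$. By Proposition 4.2 and dominated convergence,
\[
\lim_{x\to\infty}\frac{A(x)}{W(x)}=c:=\sum_{\mathcal B}\frac{\delta(\mathcal B)}{\|\mathcal B\|}<\infty.
\]
The set $\Omega(\{\O_K\})$ consists of the admissible $t$-tuples and has positive measure by Lemma 3.2. Hence $c>0$. \qed

\medskip
Hypothesis H \cite{SS58} states that finitely many irreducible polynomials in $\Z[T]$ with positive leading coefficients, whose product has no fixed prime divisor, are simultaneously prime at infinitely many positive integers.

\medskip\noindent\textit{Proof of Theorem 1.2:} Suppose that $K$ contains infinitely many half-factorial orders. Then $|\Pic(\O_K)|\le2$. As there are finitely many blocks at each prime, the conductor of one of these orders is divisible by some $\P$ above a large prime. Enlarge the field $k$ of Lemma 2.1 to a maximal proper subfield of $\O_K/\P$. Then Lemma 3.1 yields an admissible element of some $X_q$.

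Under ERH, the converse for $q=2$ follows from Theorem 1.1. Now assume Hypothesis H and let $\sigma\in X_q$ be admissible. We will impose a Frobenius condition on prime values of a polynomial by means of a norm form.

Choose $z\ge\max(q,|d_K|)$ and put $M=M_z$. Let $F$ be the fixed field of $\sigma$ in $M$, let $d=[F:\Q]$, and put $z'=\max(z,qd)$. The field $M$ is unramified at all $\ell>z$. So the Chebotarev density theorem provides a prime $\p_0$ of $F$, of prime norm $p_0>z'$ and with Artin symbol $\sigma|_M$ in the cyclic extension $M/F$, such that $p_0\equiv1\bmod\ell$ whenever $z<\ell\le z'$. Let $b$ be the largest divisor of $\Phi_q(p_0)$ composed of primes $\le z'$. Since $\Phi_q(1)=q$, all its prime factors are at most $z$. Choose a positive integer $m$ without prime factors $>z'$ which is divisible by $b\prod_{\ell\le z'}\ell$ and by the finite part of the conductor of $M/F$. For $\gamma\in\p_0^{-1}$ put
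\[
g(T)=p_0\Nm_{F/\Q}(1+m\gamma T),\qquad h(T)=\Phi_q(g(T))/b.
\]
By Gauss's Lemma we have $g\in p_0+m\Z[T]$, and so $h\in\Z[T]$.

Regard the coordinates of $\gamma$ in a basis of $\p_0^{-1}$ as indeterminates. The conjugates $\gamma_1,\dots,\gamma_d$ are then independent linear forms. For a primitive $q$-th root of unity $\zeta$, the polynomial $p_0\prod_i(1+m\gamma_iT)-\zeta$ is linear in $\gamma_1$ with coprime coefficients, and hence absolutely irreducible. Thus each of $g$ and $h$ is, up to a constant, a product of distinct conjugate absolutely irreducible polynomials, and so is irreducible over $\Q$. By Hilbert's irreducibility theorem \cite[Section 3.4]{Se92}, both remain irreducible for all $\gamma\in\p_0^{-1}$ outside a set of density zero. We can therefore fix a totally positive $\gamma$ for which $g$ and $h$ are irreducible and $\Nm(\gamma\p_0)$ is prime to $p_0\Phi_q(p_0)$.

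The leading coefficient of $g$ is $m^d\Nm(\gamma\p_0)$. A prime dividing $g(0)h(0)$ exceeds $z'\ge\deg(gh)$ and does not divide the leading coefficient of $gh$. So $gh$ has no fixed prime divisor. By Hypothesis H, there are infinitely many positive integers $a$ such that $p=g(a)$ and $\lambda=h(a)$ are prime.

For large such $a$, the ideal $(1+m\gamma a)\p_0$ is a prime of norm $p$, and by Artin reciprocity its symbol is $\sigma|_M$. Hence there is a prime $\P$ of $K$ above $p$, of residue degree $q$, for which we can take $\varphi_\P|_M=\sigma|_M$. The group $U=U(\Z+\P)$ is cyclic of order $b\lambda$. Since $\sigma$ is admissible, Lemma 3.1 shows that $E$ maps onto $U/U^\ell$ for every $\ell\mid b$. Fix $u\in E$ such that $\sigma(u)/u$ has infinite order. If $E$ maps into $U^\lambda$, then $(\sigma(u)/u)^b\equiv u^{b(p-1)}\equiv1\bmod\overline\P$, which is possible for only finitely many $p$. For all other $p$, the order $\Z+\P$ is half-factorial by Lemma 2.3. \qed

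\medskip
We now specialize to degrees two and three. The first corollary is a quantitative form of the conditional result of \cite{Po24}.

\head{Corollary 4.3.} {\itshape Assume ERH and let $K$ be quadratic. Then $K$ contains infinitely many half-factorial orders if and only if $|\Pic(\O_K)|\le2$ and $K$ has a unit of norm $-1$. In this case, the number of those of index at most $x$ is asymptotic to $cx/\log x$ with $c>0$.}

\pf The sets $X_q$ with $q$ odd are empty. If all units have norm $1$, then $t(K)=0$ by \eqref{two}. If $\varepsilon$ has norm $-1$, then $K$ is real and the odd prime divisors of $d_K$ are congruent to $1$ modulo $4$. Let the $2$-adic component of $\chi(\sigma)$ be $3$. Let all other components be $1$, except that we use a non-residue at one odd prime divisor of $d_K$ if this is needed to make $\sigma$ nontrivial on $K$ (for $d_K=8$ it is not). Then there is no condition at odd primes, and $\kappa_{\sigma,2}(\varepsilon)=-1$ by \eqref{two}. As $e(K)\le1$, we get $t(K)=1$. Now apply Theorems 1.1 and 1.2. \qed

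\head{Corollary 4.4.} {\itshape Assume ERH and let $K$ be a non-Galois cubic field with $|\Pic(\O_K)|\le2$. If $K$ is pure and its fundamental unit is a rational multiple of a cube, then $\O_K$ is the only half-factorial order in $K$. Otherwise there is $c>0$ such that the number of half-factorial orders of index at most $x$ is asymptotic to}
\[
\frac{cx}{\log x}\quad\text{\itshape if }d_K<0,\qquad\qquad\frac{cx\log\log x}{\log x}\quad\text{\itshape if }d_K>0.
\]

\pf Combine Propositions 2.2 and 3.4 with Theorem 1.1. \qed

\medskip
Two questions remain open. We cannot remove Hypothesis H from Theorem 1.2 when $t(K)=0$, the first such case being that of cyclic cubic fields. Also, for $n\ge4$ we count the non-seminormal orders only through their conductors. To count them by index, one would have to control the units modulo $\P^2$ at primes of high residue degree.

\head{Examples:} The asymptotic statements below assume ERH.

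\medskip\noindent(1) The field $\Q(\sqrt[3]2)$ has class number one and fundamental unit
\[
1+\sqrt[3]2+\sqrt[3]4=\tfrac13(1+\sqrt[3]2)^3.
\]
By Proposition 3.4, its only half-factorial order is $\Z[\sqrt[3]2]$.

\medskip\noindent(2) The field $\Q(\sqrt[3]3)$ also has class number one. Modulo the prime $\P$ of degree two above $5$, we have $\sqrt[3]3\equiv2\zeta$, where $\zeta\in\F_{25}$ has order three. The unit $\sqrt[3]9-2$ reduces to $\zeta-1$, which generates $\F_{25}^\times/\F_5^\times$. So $\Z+\P$ is half-factorial. By Corollary 4.4, this single order forces the number of half-factorial orders of index at most $x$ to be asymptotic to $cx/\log x$.

\medskip\noindent(3) The cubic field defined by $T^3-8T-19$, which is studied in \cite{Ra}, has discriminant $-7699$ and class number two. It is not pure, so the count is again asymptotic to $cx/\log x$.

\medskip\noindent(4) The field defined by $T^5-T-1$ has Galois group $S_5$, class number one and unit rank two. The number of its seminormal half-factorial orders of index at most $x$ is asymptotic to $cx\log\log x/\log x$.

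\begin{thebibliography}{99}

\bibitem{Ca60} L. Carlitz, \emph{A characterization of algebraic number fields with class number two}, Proc. Amer. Math. Soc. \textbf{11} (1960), 391--392.

\bibitem{Ch02} Y.-M. J. Chen, \emph{On primitive roots of one-dimensional tori}, J. Number Theory \textbf{93} (2002), 23--33.

\bibitem{Co01} J. Coykendall, \emph{Half-factorial domains in quadratic fields}, J. Algebra \textbf{235} (2001), 417--430.

\bibitem{GKR15} A. Geroldinger, F. Kainrath and A. Reinhart, \emph{Arithmetic of seminormal weakly Krull monoids and domains}, J. Algebra \textbf{444} (2015), 201--245.

\bibitem{HK83} F. Halter-Koch, \emph{Factorization of algebraic integers}, Ber. Math.-Stat. Sekt. Forschungszent. Graz \textbf{191} (1983).

\bibitem{Ho67} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{Ki24} N. Kimmel, \emph{Artin's primitive root conjecture in number fields and for matrices}, Acta Arith. \textbf{216} (2024), 329--348.

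\bibitem{Ki01} Y. Kitaoka, \emph{Distribution of units of a cubic field with negative discriminant}, J. Number Theory \textbf{91} (2001), 318--355.

\bibitem{Le77} H. W. Lenstra, Jr., \emph{On Artin's conjecture and Euclid's algorithm in global fields}, Invent. Math. \textbf{42} (1977), 201--224.

\bibitem{Mo25} G. Moles, \emph{Multiplicative relationships of subrings and their applications to factorization}, arXiv:2506.24031.

\bibitem{Po24} P. Pollack, \emph{Half-factorial real quadratic orders}, Arch. Math. (Basel) \textbf{122} (2024), 491--500.

\bibitem{Ra} B. Rago, \emph{A characterization of half-factorial orders in algebraic number fields}, arXiv:2304.08099.

\bibitem{Ro00} H. Roskam, \emph{A quadratic analogue of Artin's conjecture on primitive roots}, J. Number Theory \textbf{81} (2000), 93--109.

\bibitem{Ro02} H. Roskam, \emph{Artin's primitive root conjecture for quadratic fields}, J. Th\'eor. Nombres Bordeaux \textbf{14} (2002), 287--324.

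\bibitem{SS58} A. Schinzel and W. Sierpi\'nski, \emph{Sur certaines hypoth\`eses concernant les nombres premiers}, Acta Arith. \textbf{4} (1958), 185--208.

\bibitem{Se81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{54} (1981), 123--201.

\bibitem{Se92} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, Boston, 1992.

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint (2026), arXiv:2612.21460.

\end{thebibliography}

\end{document}
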